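\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\X}{{\mathfrak X}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Special Divisors on Tropical Curves]{Special Divisors on Tropical Curves without Algebraic Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, direct proof of Baker's Brill--Noether existence theorem for metric graphs and tropical curves, in every genus and rank. The proof uses no algebraic geometry. A cup product computation shows that an explicit system of linear equations has many solutions, and the required divisor is found by counting roots of polynomials.
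\end{abstract}

\maketitle

\section{Introduction}

\subsection{Notation and terminology}

The following symbols keep their meaning throughout the body of the paper.

\begin{itemize}
\item[$\Gamma$] a compact connected metric graph, with arbitrary real edge lengths.
\item[$G$] a model for $\Gamma$ without loop edges, with vertex set $V(G)$ and edge set $E(G)$. The valence of a vertex $v$ is $\val(v)$.
\item[$e^-,e^+$] the tail and head of an edge $e$, for a fixed orientation of $G$.
\item[$\ell_e$] the length of $e$.
\item[$g$] the genus $|E(G)|-|V(G)|+1$.
\item[$T$] the torus $(S^1)^g\subset\CC^g$.
\end{itemize}

Cohomology is taken with rational coefficients, and line bundles are continuous complex line bundles.

\subsection{Overview}

In \cite{Baker}, Baker showed that the rank of a divisor cannot drop when a curve degenerates to a graph (the ``Specialization Lemma''). The principal theorem obtained there from this inequality is the following \cite[Theorems 3.12 and 3.20]{Baker}.

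\begin{theorem*}
If $g,r,d\geq 0$ are integers with $(r+1)(g-d+r)\leq g$, then any tropical curve of genus $g$ carries a divisor of rank $r$ and degree at most $d$.
\end{theorem*}

Baker's argument has four parts. Deformation theory realizes a graph with rational edge lengths as the reduction graph of a curve. The existence theorem of Kempf \cite{Kempf} and Kleiman--Laksov \cite{KL} supplies a special divisor on the curve. The Specialization Lemma carries it to the graph, and a semicontinuity argument handles irrational lengths. The last step can be avoided by working over a non-discretely valued field (see \cite{BJ} for this setting), but the other three remain.

A direct combinatorial proof was requested in \cite[Remark 3.13]{Baker}. Such proofs were found for $g\leq5$ by Atanasov and Ranganathan \cite{AR}, and for $r=1$ by Draisma and Vargas \cite{DV,Vargas}; see also \cite{Manjunath} for asymptotic results on finite graphs. For general $g$ and $r$, Mavani and Pflueger \cite[\S7]{MP} report that the only known argument goes through algebraic curves.

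\medskip

The proof given here (Theorem~\ref{Main}) needs none of the four parts, and it does not use the Riemann--Roch theorem for curves or for graphs. We attach a polynomial to each vertex of $G$ and place many equally spaced points along each edge. Each point imposes one linear equation on the two polynomials at the ends of its edge. In \S\ref{SpecSection} we show, by counting roots, that an $(r+1)$-dimensional space of solutions leads to the divisor we want. In \S\ref{TopSection} we show that such a space appears as the points slide around the cycles of $\Gamma$. The theorem is deduced in \S\ref{MainSection}. The argument is topological rather than purely combinatorial. Apart from basic properties of cohomology and first Chern classes, it imports only the two textbook facts stated in \S\ref{Facts}.

\medskip

Several of the ideas have classical sources. Our equations are the gluing conditions for sections of a line bundle on a nodal curve with rational components. Such curves have been used in Brill--Noether theory since Castelnuovo, and nodal curves were applied to the existence problem on graphs by Caporaso \cite{Caporaso} (see \cite{BJ} for a gap in that argument). The root count is patterned on the Specialization Lemma and on limit linear series \cite{EH,AB}. The determinant in \S\ref{TopSection} is the one found by Kempf and Kleiman--Laksov, and we reach it by the familiar flag manifold derivation of Porteous' formula (compare \cite[Chapters II and VII]{ACGH}). What appears to be new is the family of equations, which is built directly on $\Gamma$ and makes both halves of the proof elementary.

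Appendix~\ref{Appendix}, which is independent of the rest, proves the Specialization Lemma itself by the method of \S\ref{SpecSection}. The original proof of that lemma is already short, so the saving there is modest.

\subsection{Divisors and linear systems on metric graphs}

We follow the conventions of \cite{Baker}. A \emph{divisor} $D$ is a finite integer combination of points of $\Gamma$, and $D(p)$ is its coefficient at $p$. A \emph{rational function} is a continuous piecewise affine function $f$ with integer slopes. Its divisor $(f)$ has as coefficient at $p$ minus the sum of the outgoing slopes at $p$. We write $D\sim D'$ when $D-D'=(f)$ for some $f$, and $|D|$ for the set of effective divisors equivalent to $D$. The \emph{rank} $r(D)$ is $-1$ if $|D|=\emptyset$. Otherwise it is the largest $k$ such that $|D-F|\neq\emptyset$ for all effective $F$ of degree $k$.

We need two standard observations (compare \cite{MZ}). For $w\in\RR^{E(G)}$, put
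\[
[w]=\sum_{e\in E(G)}\Bigl(\lfloor w_e\rfloor(e^+)-\lceil w_e\rceil(e^-)+(q_e)\Bigr),
\]
where $q_e$ is the point of $e$ at distance $(w_e-\lfloor w_e\rfloor)\ell_e$ from $e^-$, and the term $(q_e)$ is omitted when $w_e\in\ZZ$. This divisor has degree zero and is nonnegative away from $V(G)$.

\begin{lemma}\label{Potential}
If $h:V(G)\to\RR$ satisfies $\ell_e(w_e-w'_e)=h(e^-)-h(e^+)$ for all $e$, then $[w]\sim[w']$.
\end{lemma}

\begin{proof}
Let $\varphi_{e,w}$ be the function on $e$ which vanishes at $e^-$, has slope $\lceil w_e\rceil$ up to $q_e$, and has slope $\lfloor w_e\rfloor$ afterwards. Its value at $e^+$ is $\ell_ew_e$, and its divisor on the segment $e$ is the summand of $[w]$ indexed by $e$. The functions $\varphi_{e,w}-\varphi_{e,w'}-h(e^-)$ agree with $-h$ at both ends of each edge. They therefore glue to a rational function with divisor $[w]-[w']$.
\end{proof}

\begin{lemma}\label{Closed}
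Linear equivalence of effective divisors of degree $d$ is a closed relation on $\Gamma^d\times\Gamma^d$.
\end{lemma}

\begin{proof}
Suppose $(f_k)=A_k-B_k$, with $A_k\to A$ and $B_k\to B$ in $\Gamma^d$. For generic $c$, the sum of the coefficients of $(f_k)$ over $\{f_k>c\}$ is the sum of the absolute slopes at the points where $f_k=c$. So all slopes lie in $[-d,d]$. Pass to a subsequence in which each of the $2d$ points stays on one edge, their order along each edge is constant, and so are the slopes on the segments into which they cut the edges. Normalized to vanish at a fixed vertex, the $f_k$ then converge to a rational function with divisor $A-B$.
\end{proof}

\subsection{Tropical curves}\label{Tropical}

As in \cite{GK,Baker}, a \emph{tropical curve} $\tilde\Gamma$ is a metric graph $\Gamma$ with finitely many unbounded edges $[0,\infty]$ attached at their $0$ ends. The definitions are as above, except that rational functions may be infinite at the points $\infty$. Each point of an unbounded edge is equivalent to the point of attachment, via a function with slope $1$ between the two and slope $0$ elsewhere. Also, rational functions on $\Gamma$ extend by constants to $\tilde\Gamma$. Hence a divisor on $\Gamma$ has at least the same rank on $\tilde\Gamma$.

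\section{A specialization lemma for polynomials}\label{SpecSection}

Fix the model $G$, integers $r,d\geq0$, and an effective divisor $D_0$ of degree $d$ supported on $V(G)$. Set
\[
N=d+g|E(G)|+1,\qquad N'=N+g,\qquad M=(2N'+1)|E(G)|.
\]

\subsection{Configurations of points}

Give each edge an affine coordinate $x\in[-N,N]$, increasing from tail to head. For $x\in[-\infty,\infty]$, let $\cut(x)$ be the nearest point of $[-N,N]$.

Choose a spanning tree of $G$, and let $e_1,\dots,e_g$ be the edges outside it. A point $t\in[0,1]^g$ determines a flow $(t_e)_{e\in E(G)}$, namely the sum over $i$ of $t_i$ times the fundamental cycle of $e_i$. Thus $t_{e_i}=t_i$, and $|t_e|\leq g$ for all $e$. We denote this flow by $t$ as well. Consider the $M$ points
\[
p_{e,n}(t)=\text{the point of $e$ with coordinate }\cut(t_e+n),
\]
where $e\in E(G)$ and $n$ is an integer with $|n|\leq N'$. They are equally spaced along each edge, with the surplus piled up at its ends.

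A \emph{labeling} is a bijection $(e,n)\mapsto j(e,n)$ from the set of these pairs to $\{1,\dots,M\}$. Let $Z\subset\Gamma^M$ be the set of all $p=(p_1,\dots,p_M)$ such that, for some $t$ and some labeling, $p_{j(e,n)}=p_{e,n}(t)$ for all $(e,n)$. It is a finite union of piecewise affine images of a cube, and hence a compact polyhedron.

\subsection{The linear equations}

Let $H$ be the space of tuples $P=(P_v)_{v\in V(G)}$ of complex polynomials in one variable with
\[
\deg P_v\leq N'\val(v)+D_0(v).
\]
Then
\begin{equation}\label{dimH}
\dim H=2N'|E(G)|+d+|V(G)|=M+d+1-g.
\end{equation}

For $z\in T$, put $z_{e_i}=z_i$, and put $z_e=1$ on the spanning tree. Let $\lambda\geq2$ and $(p,z)\in Z\times T$. If $p_j$ has coordinate $x$ on the edge $e$, the \emph{$j$th equation} is
\begin{equation}\label{Equation}
(N-x)\lambda^{-\ell_e(N+x)}P_{e^-}(j)+z_e(N+x)\lambda^{-\ell_e(N-x)}P_{e^+}(j)=0.
\end{equation}
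When $p_j$ is a vertex $v$, this says that $P_v(j)=0$, whichever edge at $v$ is used. Let $W_\lambda(p,z)\subseteq H$ be the solution space of these $M$ equations.

\subsection{From solutions to divisors}

For large $\lambda$, the equations on an edge $e$ force the labels on one side of a dividing point to be nearly roots of $P_{e^-}$, and those on the other side to be nearly roots of $P_{e^+}$. The next lemma makes this precise.

\begin{lemma}\label{Spec}
Suppose that for each integer $\lambda\geq2$ there is a point $(p^\lambda,z^\lambda)\in Z\times T$ with $\dim W_\lambda(p^\lambda,z^\lambda)\geq r+1$. Then there is a divisor $D$ of degree $d$ such that $|D-F|\neq\emptyset$ for every effective divisor $F$ of degree $r$ supported on $V(G)$.
\end{lemma}

\begin{proof}
Each $p^\lambda$ comes from a labeling and a point $t^\lambda\in[0,1]^g$. Passing to a subsequence, we may assume that the labeling is constant and that $t^\lambda\to t$. We will show that
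\[
D=D_0+[-t]
\]
has the required property.

Fix $F$. The inequalities
\begin{equation}\label{Degree}
\deg P_v\leq N'\val(v)+D_0(v)-F(v)\qquad(v\in V(G))
\end{equation}
impose at most $r$ linear conditions on $H$, so some nonzero $P^\lambda\in W_\lambda(p^\lambda,z^\lambda)$ satisfies them. Let $\|\cdot\|$ denote the largest absolute value of a coefficient, and scale so that $\max_v\|P_v^\lambda\|=1$. Along a further subsequence, the limits
\[
h(v)=\lim\tfrac12\log_\lambda\|P^\lambda_v\|\in[-\infty,0]
\]
exist, and $\max h=0$. Call $v$ \emph{finite} if $h(v)>-\infty$. For finite $v$ we may also assume that $P_v^\lambda/\|P_v^\lambda\|$ converges to a polynomial $Q_v$, which is nonzero and satisfies \eqref{Degree}. Put
\[
y_e=\cut\Bigl(\frac{h(e^-)-h(e^+)}{\ell_e}\Bigr)
\]
if $e$ has a finite end, and $y_e=0$ otherwise. Let $w=y-t$, so that $|w_e|\leq N'$.

\medskip

\textbf{Claim 1:} Let $j=j(e,n)$. If $e^-$ is finite and $n<w_e$, then $Q_{e^-}(j)=0$. If $e^+$ is finite and $n>w_e$, then $Q_{e^+}(j)=0$.

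\medskip

The two statements are symmetric, so we prove the first. Put $x=t_e+n$, so that $x<y_e$. If $x<-N$, then $p_j^\lambda=e^-$ for large $\lambda$, and $P^\lambda_{e^-}(j)=0$. Otherwise $-N\leq x<y_e\leq N$. Since $y_e>-N$, we have $\ell_ex<\ell_ey_e\leq h(e^-)-h(e^+)$. The coordinate $x_\lambda$ of $p^\lambda_j$ tends to $x<N$, so \eqref{Equation} gives, for large $\lambda$,
\[
\frac{|P^\lambda_{e^-}(j)|}{\|P^\lambda_{e^-}\|}
=\frac{N+x_\lambda}{N-x_\lambda}\,\lambda^{2\ell_ex_\lambda}\,
\frac{|P^\lambda_{e^+}(j)|}{\|P^\lambda_{e^-}\|}
\leq C\lambda^{2\ell_ex_\lambda}\,\frac{\|P^\lambda_{e^+}\|}{\|P^\lambda_{e^-}\|}
\]
with $C$ independent of $\lambda$. The logarithm to base $\lambda$ of the right side tends to $2(\ell_ex+h(e^+)-h(e^-))<0$. So the right side tends to zero, proving the claim.

\medskip

There are $N'+\lceil w_e\rceil$ indices $n<w_e$ and $N'-\lfloor w_e\rfloor$ indices $n>w_e$. Labels are distinct, so counting the roots of $Q_v$ at a finite vertex $v$ gives
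\[
\sum_{e^-=v}(N'+\lceil w_e\rceil)+\sum_{e^+=v}(N'-\lfloor w_e\rfloor)
\leq N'\val(v)+D_0(v)-F(v).
\]
In other words,
\begin{equation}\label{Effective}
(D_0-F+[w])(v)\geq0\quad\text{for every finite vertex }v.
\end{equation}

\textbf{Claim 2:} $|y_e|<N$ for every edge $e$.

\medskip

Suppose $|y_{e_0}|=N$. Let $c>-\infty$ be the larger value of $h$ at the ends of $e_0$, and let $S=\{v:h(v)\geq c\}$. Exactly one end of $e_0$ lies in $S$. We sum \eqref{Effective} over $S$. The divisor $D_0-F$ contributes at most $d$. An edge with both ends in $S$ contributes $\lfloor w_e\rfloor-\lceil w_e\rceil\leq0$. An edge with only its tail in $S$ has $y_e\geq0$ and contributes $-\lceil y_e-t_e\rceil\leq g-|y_e|$. An edge with only its head in $S$ has $y_e\leq0$ and contributes $\lfloor y_e-t_e\rfloor\leq g-|y_e|$. The total is at most $d+g|E(G)|-N=-1$, a contradiction.

\medskip

An edge with exactly one finite end would have $|y_e|=N$. Since $G$ is connected, Claim 2 shows that every vertex is finite and that $\ell_ey_e=h(e^-)-h(e^+)$ for all $e$. By Lemma~\ref{Potential} and \eqref{Effective},
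\[
D-F=D_0-F+[-t]\sim D_0-F+[w]\geq0.\qedhere
\]
\end{proof}

\section{Configurations with many solutions}\label{TopSection}

We keep the notation of \S\ref{SpecSection}, and show that the hypothesis of Lemma~\ref{Spec} holds in the Brill--Noether range.

\subsection{Two facts from topology}\label{Facts}

\begin{enumerate}
\item[(A)] If sections of line bundles $L_1,\dots,L_k$ on a compact polyhedron have no common zero, then $c_1(L_1)\cdots c_1(L_k)=0$. Indeed, this product is the Euler class of $\bigoplus L_i$, which has a nowhere vanishing section \cite[\S\S9, 14]{MS}.
\item[(B)] If a finite group acts on a compact Hausdorff space, then pullback from the orbit space is injective on rational \v Cech cohomology \cite[Theorem III.7.2]{Bredon}. We use this only when both spaces are polyhedra, where \v Cech and singular cohomology agree.
\end{enumerate}

\subsection{The cohomology classes of the equations}

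Let $\pi_i:\Gamma\to\RR/\ZZ$ equal $(x+N)/2N$ on $e_i$ and $0$ elsewhere. Define $\Phi:Z\to(\RR/\ZZ)^g$ by $\Phi_i(p)=\sum_j\pi_i(p_j)$. The symmetric group $S_M$ acts on $Z$ by relabeling.

\begin{lemma}\label{Orbit}
The map $\Phi$ induces a homeomorphism $Z/S_M\cong(\RR/\ZZ)^g$.
\end{lemma}

\begin{proof}
Let $p\in Z$ come from $t\in[0,1]^g$. The $2N$ points $p_{e_i,n}(t)$ with $-N\leq n<N$ have coordinates $t_i+n$, and $\pi_i$ vanishes at all the other points. Hence $\Phi_i(p)=t_i+\frac12$ in $\RR/\ZZ$, and $\Phi$ is surjective.

If $t$ and $t'$ give the same value of $\Phi$, then $t'-t$ is an integer flow. Raising $t_e$ by $1$ within $[-g,g]$ changes the list of numbers $t_e+n$ by deleting $t_e-N'\leq-N$ and inserting $t_e+1+N'\geq N$. This moves one point from $e^-$ to $e^+$. So the two unlabeled configurations differ by $\sum_e(t'_e-t_e)\bigl((e^+)-(e^-)\bigr)$, which is zero because $t'-t$ is a flow. Thus $\Phi$ induces a continuous bijection from a compact space to a Hausdorff space.
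\end{proof}

Let $\Lambda$ be the line bundle on $(\RR/\ZZ)\times S^1$ obtained from $[0,1]\times S^1\times\CC$ by identifying $(0,z,c)$ with $(1,z,zc)$. It has degree $\pm1$, so $c_1(\Lambda)=\eta\zeta$ for suitable generators $\eta\in H^1(\RR/\ZZ)$ and $\zeta\in H^1(S^1)$. On $\Gamma\times T$, put
\[
L=\bigotimes_{i=1}^g(\pi_i\times z_i)^*\Lambda,
\qquad\text{so that}\qquad
c_1(L)=\sum_{i=1}^g(\pi_i^*\eta)(z_i^*\zeta).
\]
A section of $L$ is a family of continuous functions $s_e(x,z)$, one for each edge, such that $s_e(-N,z)=c_{e^-}(z)$ and $s_e(N,z)=z_ec_{e^+}(z)$ for some functions $c_v$. The left side of \eqref{Equation} is such a family, with $c_v=2NP_v(j)$.

Let $L_j$ be the pullback of $L$ to $Z\times T$ under $(p,z)\mapsto(p_j,z)$. The left side of the $j$th equation is then a section of $L_j$ depending linearly on $P$. Put $\xi_j=c_1(L_j)$ and $\theta=\xi_1+\dots+\xi_M$.

\begin{lemma}\label{Theta}
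We have $\xi_j^2=0$ for all $j$, and $\theta^g\neq0$.
\end{lemma}

\begin{proof}
The class $c_1(L)$ lies in $H^1(\Gamma)\otimes H^1(T)$ and $H^2(\Gamma)=0$, which gives the first assertion. Adding maps to $\RR/\ZZ$ adds the pullbacks of $\eta$, so
\[
\theta=\sum_{i=1}^g(\Phi_i^*\eta)(z_i^*\zeta).
\]
This is the pullback under $\Phi\times\mathrm{id}$ of a class on the torus $(\RR/\ZZ)^g\times T$ whose $g$th power is $g!$ times a generator of the top cohomology. By Lemma~\ref{Orbit} and (B), this pullback map is injective.
\end{proof}

\subsection{Existence of solutions}

\begin{lemma}\label{Exist}
Let $a=r+1$ and $b=g-d+r$, and assume that $b\geq0$ and $ab\leq g$. Then for every $\lambda\geq2$ there is a point $(p,z)\in Z\times T$ with $\dim W_\lambda(p,z)\geq a$.
\end{lemma}

\begin{proof}
By \eqref{dimH}, $m:=\dim H$ equals $M+a-b$, and $m\geq a$ because $M\geq g\geq b$. Choose a Hermitian inner product on $H$. We look for $a$ pairwise orthogonal lines of solutions, working on
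\[
Y=Z\times T\times\PP(H)^a,
\]
where $\PP(H)$ is the space of lines in $H$. Let $\mathcal O_i$ be the dual tautological bundle of the $i$th factor $\PP(H)$, and let $\kappa_i=c_1(\mathcal O_i)$.

The $j$th equation for the $i$th line is the vanishing of a section of $\mathcal O_i\otimes L_j$, whose first Chern class is $\kappa_i+\xi_j$. Orthogonality of the $i$th and $k$th lines is the vanishing of a section of $\mathcal O_i\otimes\overline{\mathcal O_k}$, whose first Chern class is $\kappa_i-\kappa_k$. By (A), it suffices to show that
\[
\Omega=\prod_{i<k}(\kappa_i-\kappa_k)\prod_{i=1}^a\prod_{j=1}^M(\kappa_i+\xi_j)
\]
is nonzero in $H^*(Y)$.

Since $\xi_j^2=0$, the $q$th elementary symmetric function of the $\xi_j$ is $\theta^q/q!$. The first product in $\Omega$ is the Vandermonde determinant $\det(\kappa_i^{a-k})$. Therefore
\[
\Omega=\det\Bigl(\sum_{q=0}^M\frac{\theta^q}{q!}\,\kappa_i^{M+a-k-q}\Bigr)_{1\leq i,k\leq a}.
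\]
By the K\"unneth formula, $H^*(Y)$ is free over $H^*(Z\times T)$ on the monomials in the $\kappa_i$ with all exponents less than $m$. Row $i$ involves no $\kappa$ other than $\kappa_i$, so the coefficient of $\kappa_1^{m-1}\kappa_2^{m-2}\cdots\kappa_a^{m-a}$ in $\Omega$ is
\[
\theta^{ab}\det\Bigl(\frac1{(b+i-k)!}\Bigr)_{1\leq i,k\leq a},
\]
where $1/q!=0$ for $q<0$. After row $i$ is multiplied by $(b+i-1)!$, the $(i,k)$ entry becomes the value of the monic polynomial $X(X-1)\cdots(X-k+2)$, of degree $k-1$, at $X=b+i-1$. The resulting determinant is thus a Vandermonde determinant in distinct numbers, and is nonzero. Finally, $\theta^{ab}\neq0$ by Lemma~\ref{Theta}, since $ab\leq g$.
\end{proof}

\section{The tropical Brill--Noether theorem}\label{MainSection}

\begin{theorem}\label{Main}
Let $g,r,d\geq0$ be integers with $(r+1)(g-d+r)\leq g$, and let $\tilde\Gamma$ be a tropical curve of genus $g$. Then $\tilde\Gamma$ carries a divisor of rank $r$ and degree at most $d$.
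\end{theorem}

\begin{proof}
Lowering $d$ to $g+r$ if necessary, we may assume that $g-d+r\geq0$. Note also that $d\geq r$, since $g-d+r\leq g$. Let $\Gamma$ be the bounded part of $\tilde\Gamma$. For each effective divisor $F$ of degree $r$ on $\Gamma$, put
\[
A_F=\bigl\{(q_1,\dots,q_d)\in\Gamma^d:\ |(q_1)+\dots+(q_d)-F|\neq\emptyset\bigr\}.
\]
By Lemma~\ref{Closed}, this is the projection of a closed subset of $\Gamma^d\times\Gamma^{d-r}$, so it is compact.

Any finitely many $F$ are supported on the vertices of a single model $G$. For that model, Lemmas~\ref{Exist} and \ref{Spec} give a divisor of degree $d$ which works for all of them. It is equivalent to an effective divisor, so the corresponding sets $A_F$ have a common point. By compactness, all of the $A_F$ have a common point. This is a divisor $D$ of degree $d$ and rank at least $r$ on $\Gamma$, and by \S\ref{Tropical} its rank $s$ on $\tilde\Gamma$ is also at least $r$.

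Choose an effective divisor of degree $s+1$ on $\tilde\Gamma$ whose subtraction from $D$ leaves an empty linear system. Subtracting $s-r$ of its points from $D$ gives a divisor of rank exactly $r$.
\end{proof}

\begin{remark}
When the edge lengths are rational, the proof in \cite{Baker} gives a divisor supported on rational points. We can recover this refinement using Luo's theorem \cite{Luo} that ranks may be computed by testing only divisors $F$ supported on the vertices of a fixed loopless model. Take such a model with rational lengths. For each of the finitely many $F$, the proof of Lemma~\ref{Spec} gives a function $h_F$ such that $D_0-F+[w]\geq0$, where
\[
w_e=\frac{h_F(e^-)-h_F(e^+)}{\ell_e}-t_e.
\]
This inequality depends only on the integers $\lfloor w_e\rfloor$ and $\lceil w_e\rceil$. Prescribing them is a system of rational linear equations and inequalities in $t$ and the $h_F$. The system has a real solution, and hence a rational one. Then $D_0+[-t]$ is supported on rational points and has rank at least $r$, and subtracting vertices lowers the rank to $r$.
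\end{remark}

\begin{remark}
The divisor $D_0+[-t]$ need not be supported on $V(G)$, so we make no claim about the corresponding conjecture for finite graphs \cite[Conjecture 3.9]{Baker}.
\end{remark}

\appendix
\section{The Specialization Lemma for curves}\label{Appendix}

The proof of Lemma~\ref{Spec} imposes $r$ linear conditions and then normalizes a solution separately at each vertex. The same two steps prove \cite[Lemma 2.8]{Baker}, with no induction on the rank and no lifting of points. Normalizing sections along a component is the basic device of \cite{EH,AB}.

Let $R$ be a complete discrete valuation ring with uniformizer $\varpi$, fraction field $K$, and algebraically closed residue field $k$. Let $\X/R$ be a regular proper semistable model of a smooth geometrically connected curve $X/K$. Assume that the components $C_v$ of the special fiber are smooth, and let $G$ be its dual graph. For a divisor $D$ on $X$ with Zariski closure $\bar D$, put
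\[
\rho(D)=\sum_v(\bar D\cdot C_v)(v),\qquad r_X(D)=\dim_KL(D)-1,
\]
where $L(D)$ is the Riemann--Roch space. The rank $r_G$ is that of \cite{BN}. It is defined using divisors on $V(G)$, and the principal divisors are the Laplacians $\Delta f$ of functions $f:V(G)\to\ZZ$.

\begin{lemma}
Every divisor $D$ on $X$ satisfies $r_G(\rho(D))\geq r_X(D)$.
\end{lemma}

\begin{proof}
We may assume that $r=r_X(D)\geq0$. For nonzero $s\in L(D)$, write
\[
(s)+\bar D=H_s+\sum_vf_s(v)C_v
\]
on $\X$, where $H_s$ is effective and horizontal and $f_s(v)=\ord_{C_v}(s)$. Intersecting with each component gives $\rho(D)=\sum_v(H_s\cdot C_v)(v)-\Delta f_s$. So, given an effective divisor $F$ of degree $r$ on $G$, it is enough to find $s$ with $H_s\cdot C_v\geq F(v)$ for all $v$.

Choose $F(v)$ distinct closed points on each $C_v$, away from the other components and from the support of $\bar D$. The module $U_v=\{s\in L(D):\ord_{C_v}(s)\geq0\}$ is the unit ball of a norm on $L(D)$. Since $K$ is complete, it is free over $R$ and spans $L(D)$. Its elements are regular at each chosen point $x\in C_v$. Evaluation at $x$ is an $R$-linear map $U_v\to k$, which lifts to a map $U_v\to R$ and so extends to a linear form on $L(D)$.

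These $r$ forms have a common zero $s\neq0$. Then $\varpi^{-f_s(v)}s\in U_v$ vanishes at each chosen $x\in C_v$, and its divisor near $x$ is $H_s$. Thus $H_s$ passes through $F(v)$ distinct points of $C_v$, as required.
\end{proof}

\end{document}
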